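\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\arc}{\kappa[[t^{\Q}]]}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator*{\colim}{colim}

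\title{Descent in Motivic Six-Functor-Formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This article determines all morphisms of finite type along which a motivic six-functor-formalism over a perfect field, with the characteristic inverted, satisfies universal descent. Cohomological descent, homological descent, and effective descent for the $*$- and the $!$-functors turn out to be equivalent. They hold if and only if arcs over a certain class of fields lift. The resulting topology is generated by smooth conservative morphisms, abstract blow-ups, the Kummer coverings $x^n=au$, and, in characteristic $p$, finite flat coverings of $p$-power degree. For the stable motivic homotopy category and for Voevodsky's motives, the fields in question are those with pro-$\ell$ Galois group. Consequences for higher stacks are derived.

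\tableofcontents

\section{Introduction}

A six-functor-formalism on schemes is extended to stacks by descent. H\"ormann \cite{Hor22} carries this out for higher geometric stacks, under conditions on the coverings which are modelled on smooth morphisms with conservative pull-back. Related extension theorems are due to Liu--Zheng \cite{LZ12}, Heyer--Mann \cite{HM24} and Scholze \cite{Sch25}. The latter attaches to a formalism $\D$ the topology of all morphisms of universal descent. The purpose of this article is to compute these morphisms for motivic formalisms.

Let $k$ be a perfect field of exponential characteristic $p$, and let $\cS$ be the category of separated $k$-schemes of finite type. Let $\D$ be a $\Z[1/p]$-linear \textbf{motivic six-functor-formalism} on $\cS$, that is, one satisfying localization, $\A^1$-invariance and Tate stability (cf.~\ref{motivic}). The universal example is the stable motivic homotopy category $\SH[1/p]$.

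A morphism $f\colon Y\to X$ with \v Cech nerve $Y_\bullet$ gives two comparison functors
\begin{equation}\label{comparison}
\D(X)\longrightarrow \lim_{\Delta}\D^*(Y_\bullet),
\qquad
\D(X)\longrightarrow \lim_{\Delta}\D^!(Y_\bullet),
\end{equation}
where the limits are formed with the $*$- and the $!$-pull-backs. This leads to four conditions on $f$, each required after every base change in $\cS$:
\begin{enumerate}
\item[(D1)] the first functor is fully faithful (\emph{cohomological descent});
\item[(D2)] the second functor is fully faithful (\emph{homological descent});
\item[(D3)] the first functor is an equivalence (\emph{$*$-descent});
\item[(D4)] the second functor is an equivalence (\emph{$!$-descent}).
\end{enumerate}

Many sufficient conditions are known. Cohomological descent of \'etale sheaves along proper surjections goes back to Deligne and Saint-Donat \cite{SGA4}; see \cite{BM21} for the arc-topology. Descent for the cdh-topology in motivic formalisms is due to Cisinski and Cisinski--D\'eglise \cite{Cis13,CD19}. Kelly \cite{Kel17} introduced $\ell$dh-descent, and Khan \cite{Kha26} gives a general criterion for h-descent. In an abstract formalism, smooth conservative morphisms and proper descendable morphisms satisfy (D3) and (D4), and (D4) implies (D3) \cite{HM24,Sch25}. We do not know of an earlier necessary and sufficient condition for $\SH$ or for motives with integral coefficients.

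Call the following morphisms \textbf{elementary coverings}:
\begin{enumerate}
\item[(E1)] smooth morphisms $g$ such that $g^*$ is conservative;
\item[(E2)] $X'\amalg Z\to X$, where $Z\subset X$ is closed and $X'\to X$ is proper and an isomorphism over $X\setminus Z$;
\item[(E3)] the \textbf{Kummer coverings}
\[ \Spec \cO_X[x,u^{\pm1}]/(x^n-au)\longrightarrow X
\qquad (a\in\cO(X),\ n\ge1); \]
\item[(E4)] finite locally free morphisms whose degree is a power of $p$.
\end{enumerate}
In characteristic zero, (E4) consists of isomorphisms. Let $\tau_\D$ be the topology generated by the Zariski coverings and the elementary coverings.

Call a perfect field $\kappa\supset k$ \textbf{$\D$-closed} if all morphisms of type (E1) are surjective on $\kappa$-points. Write $\arc$ for the valuation ring of Hahn series with rational exponents.

\medskip
\noindent\textbf{Main Theorem \ref{main}.} \emph{For a morphism $f\colon Y\to X$ in $\cS$, each of the conditions \textup{(D1--D4)} is equivalent to each of the following:}
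\begin{enumerate}
\item[(D5)] \emph{$Y(\arc)\to X(\arc)$ is surjective for every $\D$-closed field $\kappa$;}
\item[(D6)] \emph{$f$ is a $\tau_\D$-covering.}
\end{enumerate}

In characteristic zero, (D5) says that every arc $\Spec\kappa[[t]]\to X$ lifts to $Y$ after a substitution $t\mapsto t^n$. No compact generation, continuity or orientation of $\D$ is assumed. The theorem shows in particular that the descent properties of $\D$ depend on one piece of information only, namely on which smooth morphisms have conservative pull-back.

\medskip
\noindent\emph{Example:}
\medskip

A field is \textbf{$\ell$-special} if the degree of each of its finite extensions is a power of the prime $\ell$.

\medskip
\noindent\textbf{Theorem \ref{SH}.} \emph{Let $\D$ be $\SH[1/p]$, or the formalism of modules over algebraic cobordism or motivic cohomology, with $p$ inverted. Then $f$ satisfies \textup{(D1--D4)} if and only if $Y(\arc)\to X(\arc)$ is surjective for all primes $\ell\ne p$ and all $\ell$-special fields $\kappa\supset k$.}
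\medskip

Two natural guesses for the answer are thus wrong. There are morphisms of descent for $\SH[1/p]$ which are not $\ell$dh-coverings. There are also h-coverings, surjective on points with values in every field, which are not of descent (Example~\ref{examples}). For formalisms with \'etale descent and non-zero fibers, the morphisms of descent are precisely the h-coverings (Theorem~\ref{etale}).

\medskip
\noindent\emph{Higher stacks:}
\medskip

The Main Theorem identifies the finest topology with finite coverings for which the two naive extensions of $\D$ considered in \cite[Section~5]{Hor22} are invariant under \v Cech weak equivalences (Corollary~\ref{finest}). Its criterion also applies to morphisms of higher stacks (Corollary~\ref{stacks}). For instance, every $\D$ descends along root stacks and along the coarse space morphisms of weighted blow-ups. Finally, H\"ormann expected that the six functors do not extend to arbitrary simplicial pre-sheaves compatibly with both naive extensions. Proposition~\ref{noextension} proves this for every non-zero $\D$.

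\medskip
\noindent\emph{Idea of the proof:}
\medskip

A Kummer covering is in general neither smooth nor proper. However, it is the intersection of two $\A^1$-contractible open subsets covering a proper $X$-scheme. This gives it enough proper base change for descent (Section~\ref{kummer}).

In the other direction, descent over a curve forces the special fiber of every modification of $Y$ to have conservative pull-back (Section~\ref{obstruction}). If an arc does not lift, then some modification has a special fiber without rational points (Section~\ref{models}). This last step, and the passage from arcs to valuations of higher rank, use Ax--Kochen--Ershov principles. In positive characteristic these are theorems of Kuhlmann, recalled in Appendix~\ref{tame}. Resolution of singularities is not used.

The method does not decide what happens in mixed characteristic, without inverting $p$, or for infinite covering families.

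\section{Preliminaries and Notation}

\begin{para}\label{motivic}
We use $\infty$-categories. Throughout, $\D$ is a $\Z[1/p]$-linear presentable coefficient system on $\cS$ in the sense of \cite{DG22}. It thus assigns to each $X$ a stable presentably symmetric monoidal category $\D(X)$. By \cite{Ayo07,CD19,LZ12,DG22} it underlies a six-functor-formalism with the following properties.
\begin{enumerate}
\item[(M1)] Base change and the projection formula hold for $f_!$. For proper $f$ we have $f_!=f_*$.
\item[(M2)] For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Moreover $f^!$ is $f^*$ tensored with the invertible Thom object of the tangent bundle.
\item[(M3)] For a closed immersion $i$ with open complement $j$, the functors $i_*$, $j_!$, $j_*$ are fully faithful, and there are exact triangles
\[ j_!j^*\to \mathrm{id}\to i_*i^*,\qquad i_*i^!\to\mathrm{id}\to j_*j^*. \]
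\item[(M4)] For $\pi\colon\A^1_X\to X$, the functor $\pi^*$, and hence $\pi^!$, is fully faithful.
\item[(M5)] There are exact symmetric monoidal functors $\SH(X)[1/p]\to\D(X)$ commuting with $f^*$ and $f_!$.
\end{enumerate}

A \textbf{stratification} of $W$ is a morphism $\coprod T_\nu\to W$, where the $T_\nu$ are subschemes whose underlying sets are the successive differences of a finite filtration of $W$ by closed subsets. By (M3), both pull-backs along a stratification are conservative. In particular, Nisnevich coverings are of type (E1).
\end{para}

\begin{para}\label{topologies}
The limits in \eqref{comparison} depend only on the sieve generated by $f$. For each of the conditions (D1--D4), the sieves satisfying it form a Grothendieck topology. This is the usual stability of universal descent, cf.~\cite[Section~3.1]{LZ12}. For (D3--D4) it is applied to the pre-sheaves $\D^*$ and $\D^!$, and for (D1--D2) to their pre-sheaves of mapping spaces.

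Explicitly, each condition holds if $f$ has a section, is stable under base change and composition, and holds for $f$ if it holds for some $f\circ g$. Since $\D$ takes finite coproducts to products, a finite family may be replaced by its coproduct.
\end{para}

\begin{para}\label{curve}
A \textbf{pointed curve} over $B\in\cS$ is an \'etale morphism $X\to\A^1_B$ such that the preimage $Z$ of the zero section maps isomorphically to $B$. We identify $Z$ with $B$. We write $r\colon X\to B$ for the projection, $i\colon Z\to X$ for the inclusion, and $j$ for the complementary open immersion.

For $E\in\D(X)$, let $\varepsilon\colon i^!E\to i^*E$ be the morphism whose image under $i_*$ is the composition $i_*i^!E\to E\to i_*i^*E$.
\end{para}

The following is the familiar vanishing of the Euler class of a trivial line bundle.

\begin{lemma}\label{euler}
For a pointed curve and $E=r^*G$ we have $\varepsilon=0$.
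\end{lemma}
\begin{proof}
The triangles in (M3) are compatible with \'etale pull-back, so we may assume $X=\A^1_B$. Then $\varepsilon$ factors through $r_*i_*i^!E\to r_*E$, which is the fiber of $r_*E\to r_*j_*j^*E$. By (M4) we have $r_*E=G$. Restriction to the section $1$ is therefore a retraction of $r_*E\to r_*j_*j^*E$, and the morphism from its fiber is zero.
\end{proof}

We call a field $F\supset k$ \textbf{special} if it is $\ell$-special for some prime $\ell\ne p$. Special fields are perfect.

\begin{lemma}\label{special}
If $F\supset k$ is not special, there are finitely many elements of $\overline F\setminus F$ such that the greatest common divisor of their degrees is a power of $p$.
\end{lemma}
\begin{proof}
The field $F$ is not algebraically closed. If the assertion fails, some prime $\ell\ne p$ divides the degree of every element of $\overline F\setminus F$. Then $F$ is perfect. In a finite Galois extension, the fixed field of an $\ell$-Sylow subgroup is generated by an element of degree prime to $\ell$, so it equals $F$. Thus $F$ is $\ell$-special.
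\end{proof}

\section{Smooth and proper coverings}

This section collects the sufficient conditions for descent which are known or follow by standard arguments. A commutative algebra $A\in\D(X)$ is \textbf{descendable} if the thick tensor ideal generated by $A$ contains the unit \cite{Mat16}.

\begin{proposition}[{\cite[Section~4.7]{HM24}, \cite[Appendix to Lecture~VI]{Sch25}}]\label{known}
A morphism $g$ satisfies \textup{(D3)} and \textup{(D4)} if it is smooth and $g^*$ is conservative, or if it is proper and $g_*1$ is descendable.
\end{proposition}

\begin{lemma}\label{cech}
Let $g\colon T\to B$ be smooth, with \v Cech nerve $g_\bullet\colon T_\bullet\to B$. Then $g^*$ is conservative if and only if $\colim g_{\bullet,\sharp}1\to1$ is an isomorphism. In particular, \textup{(E1)} is stable under base change.
\end{lemma}
\begin{proof}
The cone $C$ of this morphism commutes with base change and vanishes if $g$ has a section. Hence $g^*C=0$, and conservativity implies $C=0$. Conversely, if $C=0$, the projection formula gives $E=\colim g_{\bullet,\sharp}g_\bullet^*E$ for all $E$.
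\end{proof}

\begin{lemma}\label{index}
Let $g\colon Y\to X$ be proper, and assume that each fiber has a zero-cycle whose degree is a power of $p$. Then $A=g_*1$ is descendable.
\end{lemma}
\begin{proof}
By (M5) we may assume $\D=\SH[1/p]$.

We first show that $1\to A$ has a retraction when $X$ is the spectrum of a field $F$. Passing to the perfect closure does not change $\SH(F)[1/p]$ \cite{EK20}, so let $F$ be perfect. Then $\mathrm{End}(1)=\GW(F)[1/p]$ \cite{Mor12}. The endomorphisms which factor through $1\to A$ form an ideal $I$. For a closed point of $Y$ with residue field $L$, the ideal $I$ contains the image of the motivic transfer from $L$. This transfer is the Scharlau transfer $\GW(L)\to\GW(F)$ \cite[Theorem~1.9]{Hoy14}.

Thus $I$ contains $[L:F]\,h$ for all such $L$, where $h$ is the hyperbolic plane. By assumption it contains $h$. If $p=2$, then $h=2$ is a unit. If $p\ne2$, then some $[L:F]$ is odd. The transfer of Witt groups is then surjective \cite[Chapter~VII]{Lam05}, so $1\in I+(h)=I$.

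Now let $X$ be arbitrary. We may assume it reduced and non-empty. The objects $1$ and $A$ are compact, and $\SH$ is continuous \cite[Sections~4.2--4.3]{CD19}. So a retraction at a generic point extends over a non-empty open $j\colon U\to X$. Hence $j_!1$ is a retract of $j_!1\otimes A$. Let $i\colon Z\to X$ be the complement. By noetherian induction $i^*A$ is descendable. Since $i_*(i^*A\otimes N)=A\otimes i_*N$, the thick tensor ideal generated by $A$ also contains $i_*1$. It therefore contains $1$.
\end{proof}

\begin{corollary}\label{E124}
Coverings of type \textup{(E1)}, \textup{(E2)} and \textup{(E4)} satisfy \textup{(D3)} and \textup{(D4)}.\qed
\end{corollary}

\section{Kummer coverings}\label{kummer}

\begin{para}
Fix $X\in\cS$, $a\in\cO(X)$ and $n\ge1$. Put
\[ R=\cO_X[x,u^{\pm1}]/(x^n-au),\qquad Y=\Spec R. \]
Let $i\colon Z\to X$ be the zero scheme of $a$, and $j\colon U\to X$ its complement. We use the same letters for base changes of $i$ and $j$. All products in this section are taken over $X$.

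The morphism $Y\to X$ has the section $(x,u)=(1,a^{-1})$ over $U$, and the section $(x,u)=(0,1)$ over $Z$.
\end{para}

\begin{lemma}\label{compactification}
There is a proper $X$-scheme $\overline Y$ with an open covering $\overline Y=Y^+\cup Y^-$ such that $Y^+\cap Y^-=Y$ and such that $Y^\pm\to X$ are $\A^1$-homotopy equivalences over $X$.
\end{lemma}
\begin{proof}
The algebra $R$ is free over $\cO_X[u^{\pm1}]$ with basis $1,x,\dots,x^{n-1}$. Put $v=u^{-1}$ and
\[ R^+=\bigoplus_{e=0}^{n-1}\cO_X[u]\,x^e,
\qquad
R^-=\cO_X[v]\oplus\bigoplus_{e=1}^{n-1}\cO_X[v]\,x^ev. \]
Both are subalgebras of $R$. For $R^-$, note that $x^ev\cdot x^{e'}v=a\,x^{e+e'-n}v$ if $e+e'\ge n$. We have $R^+[u^{-1}]=R=R^-[v^{-1}]$. Hence the schemes $Y^\pm=\Spec R^\pm$ glue along $Y$ to a scheme $\overline Y$ which is finite over $\mathbb P^1_X$.

Grade $R$ by $\deg x=1$ and $\deg u=n$. Then $R^+$ lies in degrees $\ge0$, $R^-$ lies in degrees $\le0$, and both have degree zero part $\cO_X$. Send a homogeneous element $y$ to $s^{|\deg y|}y$. This defines homomorphisms $R^\pm\to R^\pm[s]$, which are homotopies from the identity of $Y^\pm$ to the retraction onto a section.
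\end{proof}

\begin{lemma}\label{key}
For every $m\ge0$, the projection $q\colon Y^m\to X$ satisfies
\begin{equation}\label{support}
i^*q_*q^*j_!=0\qquad\text{and}\qquad i^!q_!q^!j_*=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the class of $X$-schemes $q\colon T\to X$ satisfying \eqref{support}. It contains the proper $X$-schemes, by base change and because $i^*j_!=0=i^!j_*$.

For fixed $E$, consider the functors $T\mapsto q_*q^*E$ and $T\mapsto q_!q^!E$. By (M4) they invert $\A^1$-homotopy equivalences over $X$. Hence $\mathcal P$ is invariant under these. By (M3) they have Mayer--Vietoris triangles. Hence, if $T=T^+\cup T^-$ is an open covering and $T,T^+,T^-\in\mathcal P$, then $T^+\cap T^-\in\mathcal P$.

We show by induction on $m$ that $P\times Y^m\in\mathcal P$ for all proper $P\to X$. The case $m=0$ has been settled. Assume the statement for $m$. It applies to $P\times\overline Y$, so $P\times Y^m\times\overline Y\in\mathcal P$. The open subschemes $P\times Y^m\times Y^\pm$ are homotopy equivalent to $P\times Y^m$, so they lie in $\mathcal P$. Their intersection is $P\times Y^{m+1}$.
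\end{proof}

\begin{theorem}\label{E3}
Kummer coverings satisfy \textup{(D3)} and \textup{(D4)}.
\end{theorem}
\begin{proof}
A base change of a Kummer covering is a Kummer covering. It thus suffices to show that the functors \eqref{comparison} are equivalences. Let $q_\bullet\colon Y_\bullet\to X$ be the \v Cech nerve.

\textbf{Step 1: Full faithfulness.} For the first functor we must show that $E\to q_{\bullet,*}q_\bullet^*E$ is a limit diagram. By (M3) it is enough to treat $E=i_*G$ and $E=j_!F$.

For $E=i_*G$, base change identifies the diagram with the image under $i_*$ of the corresponding diagram over $Z$. For $E=j_!F$, all its terms are killed by $i^*$, by Lemma~\ref{key}. So it is the image under $j_!$ of the corresponding diagram over $U$. The augmented cosimplicial objects over $Z$ and $U$ are split, because $Y\to X$ has sections there. Their images are split as well, and hence are limit diagrams.

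For the second functor we must show that $q_{\bullet,!}q_\bullet^!E\to E$ is a colimit diagram. It is enough to treat $E=i_*G$ and $E=j_*F$. The diagram is again the image of a split diagram under $i_*$, respectively $j_*$. In the second case this follows from the second equation in \eqref{support}.

\textbf{Step 2: Essential surjectivity.} The functors $j^*,j_!,i^*,i_*$ commute with $*$-pull-back. An object $E_\bullet$ of $\lim\D^*(Y_\bullet)$ therefore sits in an exact triangle
\[ j_!j^*E_\bullet\to E_\bullet\to i_*i^*E_\bullet \]
in this category. Descent holds over $U$ and over $Z$, so the outer terms come from $\D(X)$. The essential image of a fully faithful exact functor is closed under extensions, so $E_\bullet$ comes from $\D(X)$ too.

For $\lim\D^!(Y_\bullet)$ use the triangle $i_*i^!E_\bullet\to E_\bullet\to j_*j^*E_\bullet$. The functors occurring in it commute with $!$-pull-back.
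\end{proof}

This section used neither the base field nor the invertibility of $p$.

\section{The points of the topology}

\begin{para}\label{points}
The topology $\tau_\D$ is generated by a class of finite families which is stable under base change. It is finer than the cdh-topology. A $k$-algebra $V$ is called \textbf{$\tau_\D$-local} if every $\tau_\D$-covering is jointly surjective on $V$-points.

We use two results of Gabber--Kelly \cite[Theorems~2.3 and 2.6]{GK15}, the first of which rests on Deligne's completeness theorem:
\begin{enumerate}
\item A morphism is a $\tau_\D$-covering if and only if it is surjective on $V$-points for all $\tau_\D$-local $V$.
\item The cdh-local algebras are the henselian valuation rings. The h-local algebras are the valuation rings with algebraically closed fraction field.
\end{enumerate}
\end{para}

\begin{proposition}\label{local}
A $\tau_\D$-local algebra $V$ is the valuation ring of a tame valued field $K$ (cf.~Appendix~\ref{tame}). Its value group is divisible, and its residue field $\kappa$ is $\D$-closed.
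\end{proposition}
\begin{proof}
By \ref{points}, $V$ is a henselian valuation ring. By (E3), every element of $V$ is an $n$-th power times a unit, for every $n$. So the value group is divisible.

If $p=1$, then $K$ is tame. Let $p>1$. We claim that $K$ is special. Otherwise choose elements of $\overline K\setminus K$ as in Lemma~\ref{special}. After scaling, their minimal polynomials have coefficients in $V$. Every sufficiently large power of $p$ is a sum of their degrees, repetitions being allowed. A product of these polynomials is therefore monic of $p$-power degree and has no root in $V$. This contradicts (E4), applied to the universal monic polynomial of that degree. Thus $K$ is special, and hence tame by \ref{tamedef}.

In particular $K$ and $\kappa$ are perfect. A maximal subfield of $V$ containing $k$ is perfect, and $\kappa$ is algebraic over its image. By Hensel's lemma it maps isomorphically onto $\kappa$. So $\kappa$ is a retract of $V$ as a $k$-algebra. Morphisms of type (E1) are surjective on $V$-points, and therefore on $\kappa$-points.
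\end{proof}

\section{An obstruction to descent}\label{obstruction}

\begin{proposition}\label{necessary}
Let $(X,Z)$ be a pointed curve over $B$. Let $g\colon Y'\to X$ be a morphism, and let $g_Z\colon Y'_Z\to Z$ be its base change.
\begin{enumerate}
\item If $Y'\amalg Z\to X$ satisfies \textup{(D1)}, then $g_Z^*$ is conservative.
\item If $Y'\amalg Z\to X$ satisfies \textup{(D2)}, then $g_Z^!$ is conservative.
\end{enumerate}
\end{proposition}
\begin{proof}
Each term of the \v Cech nerve of $Y'\amalg Z\to X$ is a finite coproduct of schemes which map, over $X$, to $Y'$ or to $Z$.

1. Suppose $g_Z^*G=0$, and put $E=r^*G$. Then $i^*E=G$. Consider the boundary morphism
\[ \partial\colon i_*G\longrightarrow j_!j^*E[1]. \]
Its source has zero $*$-pull-back to $Y'$, and its target has zero $*$-pull-back to $Z$. The mapping space between the two objects is thus contractible on every term of the \v Cech nerve. By (D1) we get $\partial=0$. Hence $E\to i_*G$ has a section. Applying $i^!$, we see that $\varepsilon\colon i^!E\to G$ has a section. By Lemma~\ref{euler}, $G=0$.

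2. Suppose $g_Z^!H=0$, and put $E=r^!H$. Then $i^!E=H$. The tangent bundle of $r$ is trivial, so $E$ is of the form $r^*G$ by (M2). The boundary morphism
\[ j_*j^*E\longrightarrow i_*H[1] \]
has a source with zero $!$-pull-back to $Z$ and a target with zero $!$-pull-back to $Y'$. It vanishes by (D2). Hence $i_*H\to E$ has a retraction, and so does $\varepsilon\colon H\to i^*E$. By Lemma~\ref{euler}, $H=0$.
\end{proof}

\section{Arcs and models}\label{models}

\begin{para}\label{V0}
Let $\kappa\supset k$ be a perfect field. Choose a maximal immediate algebraic extension $K_0$ of $\bigcup_n\kappa(t^{1/n})$ with its $t$-adic valuation. It is tame by \ref{tamedef}, with value group $\Q$ and residue field $\kappa$. Let $V_0$ be its valuation ring, so that $K_0=V_0[1/t]$.

Let $Y_0$ be a separated $V_0$-scheme of finite presentation. A \textbf{model} of $Y_0$ is a flat $V_0$-scheme $M$ together with a proper morphism $M\to Y_0$ which is an isomorphism on generic fibers. Models are of finite presentation over $V_0$ \cite[I.3.4.7]{RG71}. The closure of the generic fiber of $Y_0$ is a model. Any two models are dominated by a third, namely by the closure of the generic fiber in their product over $Y_0$. Models thus form a directed set.
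\end{para}

\begin{lemma}\label{model}
If the special fiber of every model of $Y_0$ has a $\kappa$-rational point, then $Y_0(V_0)\ne\emptyset$.
\end{lemma}
\begin{proof}
Choose a rational point $y_M$ in the special fiber of each model $M$. Choose an ultrafilter on the set of models which contains, for each $M$, the set of models dominating $M$. Let $\kappa^*$ be the corresponding ultrapower of $\kappa$.

For fixed $M$, the images of the points $y_{M'}$ define a point of $M(\kappa^*)$. These points are compatible as $M$ varies. Let $A$ be the colimit of the local rings at these points. Then $A$ is local, and its residue field embeds into $\kappa^*$ over $\kappa$. The element $t$ is a non-zero-divisor in the maximal ideal of $A$.

We extract a valuation ring from $A$ in the way usual in rigid geometry, cf.~\cite{FK18}. \emph{Every finitely generated ideal of $A$ which contains a power of $t$ is principal.} Indeed, it is induced by a quasi-coherent ideal of finite type on some model, containing a power of $t$. The blow-up of that ideal is again a model.

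Put $J=\bigcap_nt^nA$. No power of $t$ lies in $J$. Let $a\notin J$, say $a\notin t^nA$. The ideal $(a,t^n)$ is principal and $A$ is local, so it is generated by $a$ or by $t^n$. Hence $a$ divides $t^n$. Consequently, if $a,b\notin J$, then $ab$ divides a power of $t$, and so $ab\notin J$. Moreover $(a,b)$ is principal, so one of $a,b$ divides the other. Thus $V'=A/J$ is a valuation ring.

The homomorphism $V_0\to V'$ is local. It is injective, because every non-zero element of $V_0$ divides a power of $t$. The residue field of $V'$ lies in $\kappa^*$, so $\kappa$ is existentially closed in it. The ordered group $\Q$ is existentially closed in every ordered abelian group containing it. By Theorem~\ref{AKE}.1, the valued field $K_0$ is existentially closed in the fraction field of $V'$.

By construction, some affine open subscheme of $Y_0$ has a $V'$-point. It therefore has a $V_0$-point.
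\end{proof}

\begin{proposition}\label{witness}
Let $f\colon Y\to X$ be a morphism in $\cS$, and let $\kappa\supset k$ be a perfect field such that $Y(\arc)\to X(\arc)$ is not surjective. Then there exist, in $\cS$,
\begin{enumerate}
\item a pointed curve $(X',Z)$ over a scheme $B$, and a morphism $X'\to X$;
\item a proper morphism $Y'\to Y\times_XX'$ which is an isomorphism over $X'\setminus Z$;
\item a stratification $T\to Y'_Z$,
\end{enumerate}
such that $T\to B$ is smooth and $T(\kappa)\to B(\kappa)$ is not surjective.
\end{proposition}
\begin{proof}
By Lemma~\ref{transfer}, some point of $X(V_0)$ does not lift to $Y$. By Lemma~\ref{model}, the scheme $Y_0=Y\times_X\Spec V_0$ has a model $M$ whose special fiber has no rational point.

Let $F\subset K_0$ be finite over $\kappa(t)$. Then $V_0\cap F$ is a discrete valuation ring with residue field $\kappa$. Since $\kappa$ is perfect, it is the local ring of a smooth curve at a rational point. Hence $V_0$ is a filtered colimit of coordinate rings of smooth affine $\kappa$-curves $C$ with a rational point $z$. We may assume that $t$ vanishes only at $z$, and that $(C,z)$ is a pointed curve over $\kappa$.

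By finite presentation, the $V_0$-point of $X$ comes from a morphism $C\to X$, for some such $C$. Likewise, $M$ comes from a proper morphism $Y'_C\to Y\times_XC$ which is an isomorphism away from $z$. The fiber $Y'_z$ is the special fiber of $M$. As $\kappa$ is perfect, it has a stratification $T_\kappa\to Y'_z$ with $T_\kappa$ smooth over $\kappa$. The scheme $T_\kappa$ has no rational point.

All these data are of finite presentation over $\kappa$. They descend, with the stated properties, to the spectrum $B$ of a finitely generated $k$-subalgebra of $\kappa$. The tautological point of $B(\kappa)$ does not lift to $T$.
\end{proof}

\section{Conclusion}

\begin{maintheorem}\label{main}
Let $k$ be a perfect field of exponential characteristic $p$, and let $\D$ be a $\Z[1/p]$-linear motivic six-functor-formalism as in \ref{motivic}. For a morphism $f\colon Y\to X$ in $\cS$ the following are equivalent:
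\begin{enumerate}
\item[\textup{(D1)}] $f$ is universally of cohomological descent;
\item[\textup{(D2)}] $f$ is universally of homological descent;
\item[\textup{(D3)}] $f$ is universally of $*$-descent;
\item[\textup{(D4)}] $f$ is universally of $!$-descent;
\item[\textup{(D5)}] $Y(\arc)\to X(\arc)$ is surjective for every $\D$-closed field $\kappa$;
\item[\textup{(D6)}] $f$ is a $\tau_\D$-covering.
\end{enumerate}
If $p=1$, then $\arc$ may be replaced by $\bigcup_n\kappa[[t^{1/n}]]$ in \textup{(D5)}.
\end{maintheorem}
\begin{proof}
Clearly (D3) implies (D1), and (D4) implies (D2). The last sentence follows from Lemma~\ref{transfer}.

\textbf{Step 1.} \emph{(D6) implies (D3) and (D4).} By Corollary~\ref{E124} and Theorem~\ref{E3}, the generators of $\tau_\D$ satisfy (D3) and (D4). By \ref{topologies}, so do all $\tau_\D$-coverings.

\textbf{Step 2.} \emph{Each of (D1) and (D2) implies (D5).} Suppose that (D5) fails for a $\D$-closed field $\kappa$, and take the data of Proposition~\ref{witness}. The smooth morphism $T\to B$ is not surjective on $\kappa$-points, so it is not of type (E1). Hence there is $G\ne0$ in $\D(B)=\D(Z)$ whose $*$-pull-back to $T$ vanishes. By (M2), its $!$-pull-back to $T$ vanishes too. Since $T\to Y'_Z$ is a stratification, both pull-backs of $G$ to $Y'_Z$ vanish.

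Assume that $f$ satisfies (D1), respectively (D2). In the composition
\[ Y'\amalg(Y\times_XZ)\longrightarrow Y\times_XX'\longrightarrow X' \]
the first morphism is of type (E2), and the second is a base change of $f$. So the composition satisfies the same condition. It factors through $Y'\amalg Z\to X'$, which therefore satisfies that condition as well. Proposition~\ref{necessary} now gives $G=0$, a contradiction.

\textbf{Step 3.} \emph{(D5) implies (D6).} By \ref{points} we must show that $Y(V)\to X(V)$ is surjective for each $\tau_\D$-local $V$. By Proposition~\ref{local}, $V$ is the valuation ring of a tame field with divisible value group and $\D$-closed residue field $\kappa$. If the value group is non-trivial, the claim follows from (D5) and Lemma~\ref{transfer}. Otherwise $V=\kappa$ is a retract of $\arc$, and it follows from (D5) directly.
\end{proof}

\section{Higher stacks}

\begin{para}
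For a simplicial pre-sheaf $\cX$ on $\cS$, the \textbf{naive extensions} of $\D$ are
\[ \D^*(\cX)=\lim_{S\to\cX}\D^*(S),\qquad \D^!(\cX)=\lim_{S\to\cX}\D^!(S), \]
where $S$ runs through $\cS$. They take colimits of pre-sheaves to limits. They can thus be computed on a simplicial presentation of $\cX$, as in \cite[Section~5]{Hor22}.
\end{para}

\begin{corollary}\label{finest}
Let $\sigma$ be a topology on $\cS$ in which every covering has a finite subcovering. Then $\D^*$ inverts the \v Cech weak equivalences for $\sigma$ if and only if $\sigma$ is coarser than $\tau_\D$. The same holds for $\D^!$.
\end{corollary}
\begin{proof}
A functor taking colimits to limits inverts these weak equivalences if and only if it inverts the inclusions of $\sigma$-covering sieves. Apply Main Theorem~\ref{main} and \ref{topologies}.
\end{proof}

\begin{para}
We say that a morphism of simplicial pre-sheaves $f\colon\cY\to\cX$ \textbf{has finite atlases} if, for every $S\to\cX$ with $S\in\cS$, there is a Nisnevich-local epimorphism $T\to\cY\times_\cX S$ with $T\in\cS$. This holds, for example, if these fiber products are higher Artin stacks with a quasi-compact Nisnevich-smooth atlas.

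For a $k$-algebra $V$, let $\cX(V)$ be the colimit of the values of $\cX$ on the finitely generated subalgebras of $V$.
\end{para}

\begin{corollary}\label{stacks}
Let $f\colon\cY\to\cX$ have finite atlases. Then the conditions \textup{(D1--D4)} for $f$, formed with the naive extensions and required after every base change, are equivalent. They hold if and only if $\pi_0\cY(\arc)\to\pi_0\cX(\arc)$ is surjective for every $\D$-closed field $\kappa$.
\end{corollary}
\begin{proof}
Every pre-sheaf is a colimit of representables, and colimits of pre-sheaves are stable under base change. So it suffices to test (D1--D4) on the base changes $\cY\times_\cX S\to S$ with $S\in\cS$. The sieve generated by such a base change has the same Nisnevich sheafification as the sieve generated by $T\to S$. Hence each condition holds for $f$ if and only if it holds for all the morphisms $T\to S$.

Evaluation at the henselian ring $\arc$ commutes with fiber products, and takes Nisnevich-local epimorphisms to maps which are surjective on $\pi_0$. So the lifting condition also holds for $f$ if and only if it holds for all $T\to S$. Now apply Main Theorem~\ref{main}.
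\end{proof}

\begin{example}
Let $A=\bigoplus_{d\ge0}A_d$ be a graded $k$-algebra of finite type, and put $W=\Spec A\setminus V(A_+)$. Then the morphisms
\[ W\longrightarrow\Proj A\qquad\text{and}\qquad[W/\Gm]\longrightarrow\Proj A \]
satisfy (D1--D4) for every $\D$. This covers root stacks, weighted projective stacks and weighted blow-ups.

To see it, take an arc of $\Proj A$, and let $K$ be the fraction field of $\arc$. The reduced fiber of $W$ over its generic point has a graded coordinate ring with degree zero part $K$, in which all non-zero homogeneous elements are units. This ring is of the form $K[y^{\pm1}]$, so the generic point lifts to $w\in W(K)$. Let $x_\nu$ be homogeneous generators of $A_+$, of degrees $d_\nu$. The value group is divisible, so we can rescale $w$ by $\Gm(K)$ to achieve $\min_\nu\mathrm{val}(x_\nu(w))/d_\nu=0$. Then $w$ is an arc of $W$. It lifts the given arc because $\Proj A$ is separated.
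\end{example}

Although $\D^*$ and $\D^!$ satisfy descent for the same morphisms, they cannot be combined into one formalism on all pre-sheaves.

\begin{proposition}\label{noextension}
Suppose that $\D$ extends to a formalism of $*$- and $!$-functors with base change on all simplicial pre-sheaves, whose $*$-part is $\D^*$ and whose $!$-part is $\D^!$. Then $\D=0$.
\end{proposition}
\begin{proof}
Let $\cX=\colim_n\A^n$, with the monomorphisms $\iota_n\colon\A^n\to\cX$. Let $\omega$ be the $!$-pull-back of $1\in\D(\Spec k)$ to $\cX$, and put $\omega_n=\iota_n^!\omega$. Since $\D^!(\cX)=\lim\D^!(\A^n)$, we have $\omega=\colim_n\iota_{n,!}\omega_n$. Base change gives
\[ \iota_m^*\omega=\colim_{n\ge m}\ \omega_n|_{\A^m}. \]
The transition morphisms are restrictions of the morphisms $\varepsilon\colon i^!\omega_{n+1}\to i^*\omega_{n+1}$ for the hyperplanes $i\colon\A^n\to\A^{n+1}$. They vanish by Lemma~\ref{euler}. The functors $\iota_m^*$ are jointly conservative on $\D^*(\cX)$, so $\omega=0$. Thus $1=\iota_0^!\omega=0$.
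\end{proof}

\section{Example: Motivic spectra, motives and \'etale theories}

To apply the Main Theorem, one has to know the $\D$-closed fields.

\begin{lemma}\label{closedspecial}
Every $\D$-closed field is special.
\end{lemma}
\begin{proof}
Let $\kappa$ be perfect and not special. The minimal polynomials of the elements in Lemma~\ref{special} define a finite \'etale $\kappa$-scheme without rational points. Spread it out to a finite \'etale morphism $T\to B$ in $\cS$. Every fiber has a zero-cycle of $p$-power degree. By Lemma~\ref{index} and Proposition~\ref{known}, $T\to B$ is of type (E1). Hence $\kappa$ is not $\D$-closed.
\end{proof}

\begin{theorem}\label{SH}
Let $\mathbf E$ be a commutative algebra in $\SH(k)[1/p]$ which admits a morphism of commutative algebras to $H\Z[1/p]$. Examples are $1[1/p]$, $\mathrm{MGL}[1/p]$ and $H\Z[1/p]$. Let $\D(X)$ be the category of $\mathbf E$-modules in $\SH(X)$.

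Then the $\D$-closed fields are exactly the special fields. Hence $f\colon Y\to X$ satisfies \textup{(D1--D4)} if and only if $Y(\arc)\to X(\arc)$ is surjective for every special field $\kappa\supset k$.
\end{theorem}
\begin{proof}
One inclusion is Lemma~\ref{closedspecial}. For the other we use the motive of a \v Cech nerve, as in \cite{Voe03}. Let $\kappa$ be $\ell$-special with $\ell\ne p$. Let $T\to B$ be of type (E1), and let $W$ be its fiber over a point of $B(\kappa)$.

Pull the isomorphism of Lemma~\ref{cech} back to $\kappa$, and extend scalars to motivic cohomology. In Voevodsky's category $\DM(\kappa,\Z/\ell)$ we obtain
\[ \colim_{\Delta^{\mathrm{op}}}M(W^{\bullet+1})\cong\Z/\ell. \]
The unit $\Z/\ell$ is compact. Its mapping complex to $M(W^m)$ is the Suslin complex of $W^m$ modulo $\ell$, which is connective \cite{MVW06,Voe10}. It follows that the degree map from the zeroth Suslin homology of $W$ to $\Z/\ell$ is surjective. So $W$ has a closed point of degree prime to $\ell$. Since $\kappa$ is $\ell$-special, this point is rational.
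\end{proof}

\begin{example}\label{examples}
Let $\D$ be as in Theorem~\ref{SH}, and let $\ell\ne p$ be a prime.

1. The Kummer covering $\{x^\ell=tu\}\to\A^1_t$ satisfies (D1--D4). It is not an $\ell$dh-covering, and in particular not a cdh-covering. Indeed, the valuation ring of a maximal prime-to-$\ell$ extension of $\overline k((t))$ is $\ell$dh-local \cite{GK15}. The value of $t$ in it is not divisible by $\ell$.

2. Consider $\Gm\amalg\A^1\to\A^1$, given by the inclusion and by $s\mapsto s^\ell$. It is an h-covering. It is surjective on points with values in every field, and both of its pull-backs are universally conservative. Nevertheless it satisfies none of (D1--D4). Indeed, let $\kappa$ be a maximal prime-to-$\ell$ extension of the rational function field $k(c)$. Then $ct\in\arc$ is neither a unit nor an $\ell$-th power, so this arc does not lift.
\end{example}

\begin{theorem}\label{etale}
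Assume that pull-back along every \'etale surjection is conservative, and that $\D(X)\ne0$ for $X\ne\emptyset$. Then a morphism satisfies \textup{(D1--D4)} if and only if it is an h-covering.
\end{theorem}

This applies, for example, to \'etale motives. That h-coverings are of descent in such theories is known, cf.~\cite{CD19,Kha26}.

\begin{proof}
A morphism of type (E1) is surjective, because it kills $i_*1$ for the complement $i$ of its image. Kummer coverings and the morphisms in (E4) are faithfully flat, and those in (E2) are proper and surjective. So every $\tau_\D$-covering is an h-covering.

Conversely, finite \'etale surjections are of type (E1), so every $\D$-closed field $\kappa$ is algebraically closed. The fraction field of $\arc$ is then algebraically closed as well. By \ref{points}, every h-covering satisfies (D5).
\end{proof}

\appendix

\section{Tame valued fields}\label{tame}

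\begin{para}\label{tamedef}
All valued fields here contain $k$ as a trivially valued subfield. A henselian valued field is \textbf{tame} if each of its finite extensions is defectless, has separable residue field extension, and has ramification index prime to $p$. The following fields are tame \cite[Sections~1--3]{Kuh16}:
\begin{enumerate}
\item all henselian fields, if $p=1$;
\item special henselian fields, by the lemma of Ostrowski;
\item fields with divisible value group and perfect residue field which have no proper immediate algebraic extension. An example is $\kappa((t^\Q))$ for perfect $\kappa$.
\end{enumerate}
\end{para}

\begin{theorem}[{Ax--Kochen, Ershov, Kuhlmann \cite[Theorems~1.4 and 7.1]{Kuh16}}]\label{AKE}
\leavevmode
\begin{enumerate}
\item Let $K\subset L$ be an extension of valued fields, with $K$ tame. Suppose that the value group and the residue field of $K$ are existentially closed in those of $L$. Then $K$ is existentially closed in $L$ as a valued field.
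\item Suppose that two tame valued fields have elementarily equivalent value groups, and residue fields which are elementarily equivalent over $k$. Then they are elementarily equivalent over $k$ as valued fields.
\end{enumerate}
\end{theorem}

Part 2 is the relative subcompleteness of tame fields, applied to the common subfield $k$. Its hypotheses hold because $k$ is trivially valued and perfect.

\begin{lemma}\label{transfer}
Let $V$ and $V'$ be valuation rings of tame valued fields with non-trivial divisible value groups and $k$-isomorphic residue fields. Let $f\colon Y\to X$ be a morphism in $\cS$. Then $Y(V)\to X(V)$ is surjective if and only if $Y(V')\to X(V')$ is surjective.
\end{lemma}
\begin{proof}
Choose finite affine open coverings $X=\bigcup X_a$ and $f^{-1}(X_a)=\bigcup Y_{ab}$. Since $V$ is local, surjectivity means that every $V$-point of each $X_a$ lifts to some $Y_{ab}$. This is a first-order sentence with parameters in $k$. All non-trivial divisible ordered abelian groups are elementarily equivalent, so Theorem~\ref{AKE}.2 applies.
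\end{proof}

\end{document}
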